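# Bendings, cyclic vectors, and centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=R(p_3)R(p_2)R(p_1)\in\mathrm{SU}(2,1)$ be the product of the reflections in a strongly regular triple of points. Anan'in proved that the isometries by which finitely many bendings can move the triple form the whole centralizer of $F$ or, for a triple in a real plane, a one-parameter subgroup. His proof computes the curvature of a connection and applies the Ambrose–Singer theorem. We give a short proof by linear algebra and the inverse function theorem. It rests on the fact that $p_1$ is a cyclic vector of $F$.

## 1. Introduction

Throughout, $V$ is a $3$-dimensional complex vector space with a hermitian form $\langle-,-\rangle$ of signature $++-$, linear in the first argument. The notation is that of [Ana]. A point $p\in\mathbb P_{\mathbb C}V$ is *negative*, *isotropic*, or *positive* according to the sign $\sigma p$ of $\langle p,p\rangle$. The negative points form the complex hyperbolic plane. One letter denotes both a point and its representative, and we normalize $\langle p,p\rangle=\sigma p=\pm1$ when $p$ is nonisotropic. The *reflection* in such a point is the self-adjoint involution
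$$R(p)\in\mathrm{SU}\,V,\qquad R(p)x:=2\,\sigma p\,\langle x,p\rangle p-x .$$
Its space of fixed vectors is $\mathbb Cp$.

There are two ways to change a triple $p=(p_1,p_2,p_3)$ without changing $F:=R(p_3)R(p_2)R(p_1)$.

- One can slide $p_1,p_2$, or $p_2,p_3$, by a common amount along their geodesic. This is a *bending*.
- One can apply to all three points an element of $C(F)\le\mathrm{PU}\,V$, the image of the centralizer $C_0(F)$ of $F$ in $\mathrm U\,V$.

The main theorem of [Ana], Theorem 4.2.2 there and Theorem 4.2 here, determines which moves of the second kind are compositions of bendings. For a strongly regular triple, all of them are, unless the triple lies in a real plane.

The proof in [Ana] describes the surface of congruence classes of triples and makes bendings into a connection on a principal bundle over this surface minus a curve. It then compares two holonomy groups, calculates the curvature, and applies the Ambrose–Singer theorem. Later work of Franco and Grossi [FG] and of Botós and Franco [BF] studies such surfaces and connectedness by bendings modulo conjugation. We know of no second proof of the statement about $C(F)$.

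Our argument needs none of these constructions. The vector $p_1$ is cyclic for $F$, so a single real number, the tance between $p_2$ and $p_3$, determines $p_1$ up to $C(F)$. When $p_1,p_2$ are bent, this number behaves like a hyperbolic cosine and takes equal values on the two sides of its extremum. This yields a curve of elements of $C(F)$, each realized by two bendings. Its velocity is found by computing one coordinate of $Fp_1$ and of $F^{-1}p_1$, and two such curves generate $C(F)$. The extrema form exactly the curve over which the connection of [Ana] is undefined.

Lemma 2.4, formula (3.3) (see also [Pra]), and Lemma 3.4 are essentially in [Ana], and we include their short proofs. Lemma 3.7 adapts the cyclic vector argument behind Levelt's rigidity theorem for hypergeometric groups [BH, Theorem 3.5]. The new step is Lemma 4.3. No result of the cited papers is used in the proofs.

The theorem is proved in Sections 2–4. The independent Section 5 treats the existence of decompositions. The introduction of [Ana] asserts it along with the theorem, but for elliptic isometries that assertion needs a correction (compare [PW]).

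## 2. Bendings

This section recalls bendings and characterizes them algebraically.

Let $p_1,p_2$ be distinct, nonorthogonal, nonisotropic points, not both positive, and put $\sigma_j:=\sigma p_j$. Choose representatives with $\langle p_1,p_2\rangle\in\mathbb R$. On $\mathbb Rp_1+\mathbb Rp_2$, the form is real of signature $+-$, and the projectivization of this space is the *geodesic* $\mathrm G{\wr}p_1,p_2{\wr}$. The space has an isotropic basis $v_1,v_2$ with $\langle v_1,v_2\rangle=\frac12$. These are the *vertices* of the geodesic. Let $q\ne0$ be orthogonal to both.

The points of sign $\sigma=\pm1$ on the geodesic are
$$c_\sigma(s):=e^{-s}v_1+\sigma e^sv_2,\qquad s\in\mathbb R.\tag{2.1}$$
Write $p_j=c_{\sigma_j}(s_j)$. Since $c_+(s)$ and $c_-(s)$ are orthogonal, $s_1\ne s_2$. The reflection in $c_\sigma(s)$ acts by $v_1\mapsto\sigma e^{2s}v_2$, $v_2\mapsto\sigma e^{-2s}v_1$, $q\mapsto-q$. So, in the basis $v_1,v_2,q$,
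$$R(p_2)R(p_1)=\operatorname{diag}(\lambda,\lambda^{-1},1),\qquad\lambda:=\sigma_1\sigma_2e^{2(s_1-s_2)}\ne\pm1.\tag{2.2}$$

**2.3. Definition.** A *bending involving* $p_1,p_2$ replaces these points by $p_j(s):=c_{\sigma_j}(s_j+s)$, $j=1,2$, for some $s\in\mathbb R$.

**2.4. Lemma.** *Nonisotropic points $p'_1,p'_2$ come from $p_1,p_2$ by a bending iff $R(p'_2)R(p'_1)=R(p_2)R(p_1)$ and $\sigma p'_1=\sigma_1$.*

**Proof.** The conditions are necessary by (2.2). If they hold, $R(p'_1)$ conjugates the operator (2.2) to its inverse, so $R(p'_1)v_1=cv_2$ for some $c$. The number $c=2\langle R(p'_1)v_1,v_1\rangle$ is real by self-adjointness. The vector $v_1+cv_2$ is fixed by $R(p'_1)$ and therefore represents $p'_1$. Hence $p'_1=p_1(s)$ for some $s$. Now $R(p'_2)=R(p_2(s))$ by (2.2), that is, $p'_2=p_2(s)$. ∎

## 3. Strongly regular triples

Here we show that the first point of a strongly regular triple is a cyclic vector, and draw two consequences.

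For a triple $p=(p_1,p_2,p_3)$ of nonisotropic points, put
$$\sigma_j:=\sigma p_j,\qquad g_{jk}:=\langle p_j,p_k\rangle,\qquad R_j:=R(p_j),\qquad F=F_p:=R_3R_2R_1,$$
$$t_1:=\sigma_1\sigma_2|g_{12}|^2,\quad t_2:=\sigma_2\sigma_3|g_{23}|^2,\quad t_3:=\sigma_3\sigma_1|g_{31}|^2,\quad\kappa:=\sigma_1\sigma_2\sigma_3\,g_{12}g_{23}g_{31}.$$
The $t_j$ are the *tances*. A *real plane* is the projectivization of a $3$-dimensional real subspace of $V$ on which the form is real and nondegenerate.

**3.1. Definition** [Ana, Definition 3.6]. The triple is *regular* if at most one $p_j$ is positive, $g_{12}g_{23}\ne0$, and no geodesic contains all three points. It is *real* if it lies in a real plane. A regular triple is *strongly regular* if the $p_j$ are linearly independent and, in the real case, all negative.

Choosing representatives with real $g_{12},g_{23}$, one sees that a linearly independent regular triple is real iff $\kappa\in\mathbb R$, and that its real plane is then unique. Two negative points are never orthogonal. So, strong regularity amounts to three conditions:

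- the $p_j$ form a basis of $V$;
- at most one of them is positive;
- all of them are negative, or $\kappa\notin\mathbb R$.

For every linear operator $T$, we have $\operatorname{tr}(TR_j)=2\sigma_j\langle Tp_j,p_j\rangle-\operatorname{tr}T$. This gives successively $\operatorname{tr}R_3=-1$, $\operatorname{tr}(R_3R_2)=4t_2-1$, and, as $FR_1=R_3R_2$,
$$2\sigma_1\langle Fp_1,p_1\rangle=\operatorname{tr}F+4t_2-1.\tag{3.2}$$
Expanding $\langle Fp_1,p_1\rangle=\langle2\sigma_2g_{12}p_2-p_1,\;2\sigma_3g_{13}p_3-p_1\rangle$, we obtain
$$\operatorname{tr}F=3-4(t_1+t_2+t_3)+8\kappa.\tag{3.3}$$

A bending involving $p_1,p_2$ or $p_2,p_3$ preserves the signs, the linear independence, and $F$. By (3.3), it also preserves $\operatorname{Im}\kappa$. Hence it preserves strong regularity. So does reversing the order of the points.

In the rest of this section, $p$ is strongly regular. We write $p(s):=(p_1(s),p_2(s),p_3)$ for its bendings involving $p_1,p_2$. They keep $t_1$ constant.

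**3.4. Lemma.** *The point $p_3$ is orthogonal to neither vertex of $\mathrm G{\wr}p_1,p_2{\wr}$. The tance $t_2(s)$ of $p(s)$ satisfies $|t_2(s)|=a\cosh2(s-s_0)+b$ for some real $a,b,s_0$ with $a>0$.*

**Proof.** If $p_3$ is negative, then $p_3^\perp$ is positive definite and contains no vertex. Otherwise $\kappa\notin\mathbb R$. With $g_{12}$ real, this says that $g_{13},g_{23}$ are $\mathbb R$-linearly independent, whereas a vertex is a nonzero real combination of $p_1,p_2$. In both cases $z_j:=\langle v_j,p_3\rangle\ne0$ for $j=1,2$. By (2.1),
$$|t_2(s)|=|z_1|^2e^{-2(s_2+s)}+|z_2|^2e^{2(s_2+s)}+2\sigma_2\operatorname{Re}(z_1\overline z_2),$$
which has the stated form. ∎

**3.5. Lemma.** *The vectors $F^{-1}p_1,p_1,Fp_1$ form a basis of $V$.*

**Proof.** Otherwise the vectors $F^kp_1$, $k\in\mathbb Z$, span a proper subspace. Its orthogonal complement is nonzero and $F$-stable, so it contains an eigenvector $v$ of $F$. Since $R_1v=-v$, this is also an eigenvector of $FR_1=R_3R_2$. By (2.2), either $v$ is a vertex of $\mathrm G{\wr}p_2,p_3{\wr}$, or $v$ is orthogonal to $p_2,p_3$. The first case contradicts Lemma 3.4 for the reversed triple. In the second case, $v$ is orthogonal to a basis of $V$. ∎

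**3.6. Lemma.** *The Lie group $C_0(F)$ is connected. Its Lie algebra consists of the operators $zF+ir-\overline zF^{-1}$, where $z\in\mathbb C$ and $r\in\mathbb R$ are determined by the operator.*

**Proof.** By Lemma 3.5, an operator commuting with $F$ is determined by its value at $p_1$. So, such operators form a commutative algebra $A$ with basis $F^{-1},1,F$. The Lie algebra consists of the skew-adjoint elements of $A$, and $F^*=F^{-1}$. This proves the second claim.

For the first, we use the trick of Hilbert's Theorem 90. The set $A^\times$ of invertible elements is the complement of a complex hypersurface, so it is connected. The continuous map $a\mapsto a(a^*)^{-1}$ takes $A^\times$ into $C_0(F)$. It is onto: given $u\in C_0(F)$, choose $\zeta$ with $|\zeta|=1$ such that $a:=\zeta+\overline\zeta u$ is invertible, and note that $ua^*=a$. ∎

**3.7. Lemma.** *Let $p,p'$ be strongly regular triples with the same signs, the same $t_2$, and $\operatorname{tr}F=\operatorname{tr}F'$, where $F':=F_{p'}$. Define a linear map $h$ by $hF^kp_1:=F'^kp'_1$ for $k=0,\pm1$. Then $h\in\mathrm U\,V$, $hFh^{-1}=F'$, and $hp$ differs from $p'$ by a bending involving the last two points.*

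**Proof.** Both $F$ and $F'$ have characteristic polynomial $x^3-\theta x^2+\overline\theta x-1$, where $\theta:=\operatorname{tr}F$. So, the sequences $F^kp_1$ and $F'^kp'_1$, $k\in\mathbb Z$, obey the same recurrence of order $3$. Therefore $hF^kp_1=F'^kp'_1$ for all $k$, and $hF=F'h$.

The numbers $\langle F^kp_1,p_1\rangle$ and $\langle F'^kp'_1,p'_1\rangle$ obey that recurrence too. They agree for $k=0$, for $k=1$ by (3.2), and for $k=-1$ by complex conjugation. Hence they agree for all $k$. Since $\langle F^kp_1,F^lp_1\rangle=\langle F^{k-l}p_1,p_1\rangle$, and likewise for $p'$, the map $h$ is unitary.

Finally, $R(hp_3)R(hp_2)=F'R(p'_1)=R(p'_3)R(p'_2)$, and Lemma 2.4 applies. ∎

## 4. Holonomy

We now find all isometries that are realized by bendings.

For strongly regular triples, write $p\sim p'$ if finitely many bendings, each involving the first two or the last two points, take $p$ to $p'$. This equivalence relation is preserved by $\mathrm{PU}\,V$.

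**4.1. Definition.** Put $H_0(p):=\{h\in\mathrm{PU}\,V\mid hp\sim p\}$, and let $\widetilde H(p)$ be its preimage in $\mathrm U\,V$.

This is the rectangle holonomy group of [Ana, Subsection 4.2]: the lifts of closed vertical-horizontal paths used there are the sequences of bendings that end at a triple congruent to $p$.

Since $\sim$ is invariant, $H_0(p)$ is a subgroup. It depends only on the class of $p$, because $p'\sim p$ and $hp\sim p$ imply $hp'\sim hp\sim p'$. Bendings preserve $F_p$, and $F_{hp}=hF_ph^{-1}$, so $H_0(p)\le C(F_p)$.

The negative points of a real plane $P$ form a real hyperbolic plane. Denote by $\mathrm{Stab}^+P\le\mathrm{PU}\,V$ the group of its orientation-preserving isometries, so that $\mathrm{Stab}^+P\simeq\mathrm{SO}_0(2,1)\simeq\mathrm{PSL}_2\mathbb R$.

**4.2. Theorem** (Anan'in). *Let $p$ be a strongly regular triple. If $p$ is not real, then $H_0(p)=C(F_p)$. If $p$ lies in a real plane $P$, then $H_0(p)=\mathrm{Stab}^+P\cap C(F_p)$.*

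Call $p$ *balanced* if $s_0=0$ in Lemma 3.4. Any strongly regular triple becomes balanced after a bending that does not change $t_1$. Put
$$\tau:=\frac{g_{13}g_{22}}{g_{12}g_{23}}.$$

**4.3. Lemma.** *Let $p$ be balanced. Then $\operatorname{Re}\tau=1$, and there is a smooth curve $h:\mathbb R\to\mathrm U\,V$ with values in $\widetilde H(p)$ such that*
$$h(0)=1,\qquad\dot h(0)=zF+ir-\overline zF^{-1},$$
*where $r\in\mathbb R$ and $z$ is a nonzero real multiple of $\tau$.*

**Proof.** We have $t_2(-s)=t_2(s)$. Lemma 3.7, applied to $p(-s)$ and $p(s)$, provides $h(s)\in C_0(F)$ with
$$h(s)p_1(-s)=p_1(s),\qquad h(s)p(-s)\sim p(s)\sim p(-s).$$
So, $h(s)\in\widetilde H(p(-s))=\widetilde H(p)$. By its definition in Lemma 3.7, $h(s)$ is smooth in $s$ and $h(0)=1$. By Lemma 3.6, $X:=\dot h(0)$ has the form $zF+ir-\overline zF^{-1}$.

Differentiating $h(s)p_1(-s)=p_1(s)$ gives $Xp_1=2\dot p_1(0)$. By (2.1), this vector lies in $L:=\mathbb Cp_1+\mathbb Cp_2$ and is not proportional to $p_1$. In particular, $z\ne0$.

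The reflections $R_1,R_2$ preserve $L$ and act as $-1$ on $V/L$. Therefore, modulo $L$,
$$Fp_1=R_3R_2p_1\equiv2\sigma_3(2\sigma_2g_{12}g_{23}-g_{13})\,p_3,\qquad F^{-1}p_1=R_1R_2R_3p_1\equiv2\sigma_3g_{13}\,p_3.$$
Thus $Xp_1\in L$ means that $z(2-\tau)=\overline z\tau$, that is, $z=\tau\operatorname{Re}z$. As $z\neq0$, both claims follow. ∎

**Proof of Theorem 4.2.** Suppose that $p$ is not real. Bendings involving $p_2,p_3$ give $t_1$ infinitely many values, by Lemma 3.4 for the reversed triple. Hence $t_1$ takes infinitely many values on the balanced triples equivalent to $p$.

Since $\kappa=t_1t_2\overline\tau$ and $t_3=t_1t_2|\tau|^2$, formula (3.3) reads
$$\operatorname{tr}F=3-4(t_1+t_2)+4t_1t_2\big(2\overline\tau-|\tau|^2\big).$$
Here $\operatorname{tr}F$ is fixed and $\tau\notin\mathbb R$. Given $\tau$, the imaginary part of this equation determines $t_1t_2$, and then the real part determines $t_1+t_2$. So, each value of $\tau$ allows at most two values of $t_1$. Consequently, two balanced triples equivalent to $p$ have different values $\tau,\tau'$. Both have real part $1$, so they are $\mathbb R$-linearly independent.

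Let $h,h'$ be the corresponding curves of Lemma 4.3. By Lemma 3.6, the operators $\dot h(0),\dot h'(0),i$ form a basis of the Lie algebra of $C_0(F)$. By the inverse function theorem, the products $h(s)h'(s')e^{is''}\in\widetilde H(p)$ cover a neighbourhood of $1$ in $C_0(F)$. As $C_0(F)$ is connected, $\widetilde H(p)=C_0(F)$.

Suppose now that $p$ lies in a real plane $P$. It is then a nondegenerate triangle in the hyperbolic plane of $P$. Bendings deform it continuously through such triangles, and so preserve its orientation. If $hp\sim p$, then $hP=P$ by the uniqueness of the real plane containing $hp$, and $h$ preserves the orientation. Thus $H_0(p)\le Z:=\mathrm{Stab}^+P\cap C(F)$.

The $R_j$ are half-turns of this hyperbolic plane, and $F\ne1$ by Lemma 3.5. So, $Z$ is the centralizer of a nontrivial element of $\mathrm{PSL}_2\mathbb R$, which is a line or a circle. By Lemma 4.3, applied to a balanced triple equivalent to $p$, the subgroup $H_0(p)$ contains a nonconstant path. It therefore contains an open arc of $Z$ and equals $Z$. ∎

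**4.4. Corollary.** *Let $p,p'$ be strongly regular triples with the same signs and $\operatorname{tr}F_p=\operatorname{tr}F_{p'}$. Then $p'\sim hp$ for some $h\in\mathrm{PU}\,V$. Suppose moreover that $F_p=F_{p'}$. If the triples are not real, then $p\sim p'$. If they are real, then $p\sim p'$ iff they lie in the same real plane and have the same orientation.*

**Proof.** By Lemma 3.4, we can bend both triples until they have the same large $|t_2|$. Lemma 3.7 then provides $h$, and $h\in C(F_p)$ if $F_p=F_{p'}$. In the nonreal case, $hp\sim p$ by Theorem 4.2. In the real case, bendings preserve the plane and the orientation. So, the stated condition is necessary, and it forces $h\in\mathrm{Stab}^+P$, whence again $hp\sim p$. ∎

## 5. Existence of decompositions

Theorem 4.2 starts from a given triple. This last section determines which isometries come from one. Recall that $F$ is *loxodromic* if it has an eigenvalue off the unit circle.

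**5.1. Proposition.** *Let $F\in\mathrm{SU}\,V$ with $\operatorname{tr}F\ne-1$. Then $F=F_p$ for a regular triple $p$ iff $\langle Fv,v\rangle$ is real and nonzero for some isotropic $v$. Every loxodromic $F$ meets this condition.*

**Proof.** Let $F=F_p$ with $p$ regular. Then $p_1\ne p_2$, because $\operatorname{tr}F\ne-1$. As $g_{23}\ne0$, some vertex $v$ of $\mathrm G{\wr}p_1,p_2{\wr}$ is not orthogonal to $p_3$. By (2.2), $\langle Fv,v\rangle=2\lambda^{\pm1}\sigma_3|\langle v,p_3\rangle|^2$ is real and nonzero.

Conversely, given $v$, pick a real $\lambda\ne\pm1$ with $\lambda\langle Fv,v\rangle<0$. The point $p_3$ spanned by $Fv+\lambda v$ is negative, and $R(p_3)Fv=\lambda v$. Hence $R(p_3)F\in\mathrm{SU}\,V$ has eigenvalues $\lambda,\lambda^{-1},1$. The first two eigenvectors are isotropic and orthogonal to the third. By (2.2), $R(p_3)F=R(p_2)R(p_1)$ for distinct nonorthogonal $p_1,p_2$ with $p_2$ negative. If $p_3$ were on their geodesic, a bending would give $p_2=p_3$, and $F$ would be a reflection, of trace $-1$. So, the triple is regular.

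A loxodromic $F$ has the form $e^{i\varphi}\operatorname{diag}(\rho,\rho^{-1},e^{i\psi})$, $\rho>1$, in a basis $v_1,v_2,q$ as in Section 2 with $\langle q,q\rangle=1$. For $x,y\in\mathbb R$, the vector $v:=v_1+(ix-y^2)v_2+yq$ is isotropic, and
$$e^{-i\varphi}\langle Fv,v\rangle=y^2\Big(e^{i\psi}-\frac{\rho+\rho^{-1}}2\Big)-ix\,\frac{\rho-\rho^{-1}}2.$$
These numbers fill the closed left half-plane, which contains a nonzero point of the line $e^{-i\varphi}\mathbb R$. ∎

By (3.3), $\operatorname{Re}\operatorname{tr}F+1=4\sigma_1\sigma_2\sigma_3\det[g_{jk}]$. So, the triple obtained is strongly regular whenever $\operatorname{Re}\operatorname{tr}F\ne-1$ and $\operatorname{Im}\operatorname{tr}F\ne0$.

**5.2. Remark.** According to [Ana, Proposition 3.8], a regular triple exists whenever $\operatorname{tr}F\ne-1$ and all eigenspaces of $F$ are $1$-dimensional. This fails for some elliptic isometries. Take $F:=\operatorname{diag}(e^{i\varepsilon},e^{2i\varepsilon},e^{-3i\varepsilon})$, with small $\varepsilon>0$, in an orthonormal basis of signs $++-$. Then $\operatorname{Im}\langle Fv,v\rangle>0$ for all $v\ne0$, so Proposition 5.1 excludes a regular triple. The reason is that the trace does not determine an elliptic conjugacy class. Paupert and Will [PW] pointed out this phenomenon and determined which elements of $\mathrm{PU}\,V$ are products of three involutions. Theorem 4.2 and Corollary 4.4 are not affected.
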